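\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CH{\mathsf{CH}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\cee{\mathfrak{c}}
\newcommand\Poset{\mathbb{P}}
\newcommand\Qoset{\mathbb{Q}}
\newcommand\Goset{\mathbb{G}}
\newcommand\Foset{\mathbb{F}}
\newcommand\Uoset{\mathbb{U}}
\newcommand\calO{\mathcal{O}}
\newcommand\calU{\mathcal{U}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\at[1]{\langle#1\rangle}
\newcommand\dom{\operatorname{dom}}
\newcommand\cf{\operatorname{cf}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Ch{\operatorname{Ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
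\numberwithin{equation}{section}

\begin{document}

\title[No Lindel\"of subspaces of cardinality $\aleph_1$]
      {A compact space without Lindel\"of subspaces of cardinality~$\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{compact space, first-countable space, Lindel\"of subspace,
          reflection, resolution, iterated forcing}
\subjclass{Primary: 54D30. Secondary: 03E35, 54A25, 54A35, 54D20}

\begin{abstract}
Hajnal and Juh\'asz proved in 1976 that, under $\CH$, every uncountable compact
Hausdorff space has a Lindel\"of subspace of cardinality~$\aleph_1$.
We show that this statement is independent of~$\ZFC$, even for
first-countable spaces.
In a ccc extension of the constructible universe there is a separable
first-countable compact Hausdorff space of cardinality $\cee=\aleph_2$ in which
every Lindel\"of subspace is countable or has cardinality~$\cee$.
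\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the question whether an uncountable compact space
must have a Lindel\"of subspace of cardinality~$\aleph_1$.
All spaces are assumed to be Hausdorff.

In~\cite{HJ} Hajnal and Juh\'asz proved that $\CH$ implies a positive answer.
For spaces of uncountable tightness no extra assumption is needed.
Indeed, by a later theorem of Juh\'asz and Szentmikl\'ossy~\cite{JSz} such a
space contains a non-trivial converging $\omega_1$-sequence, and this sequence
together with its limit is Lindel\"of.
Dow and Hart~\cite{DH} took the positive answer well beyond~$\CH$.
In a large class of ccc extensions of models of~$\CH$, which includes the Cohen
and random real models, they showed that a compact space without converging
$\omega_1$-sequences is first-countable and has many Lindel\"of subspaces of
cardinality at most~$\aleph_1$, namely its traces on suitable elementary
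substructures.

Hajnal and Juh\'asz also raised the corresponding question for Lindel\"of
spaces.
It is discussed at length by Baumgartner and Tall in~\cite{BT}, and Koszmider
and Tall~\cite{KT} gave a consistent counterexample.
That space is a $P$-space, so its compact subsets are finite.
The compact case remained open; it appears in Tall's survey
\cite[Problem~6.11]{Tall} in the following form.
\begin{description}
\item[Problem] does $\ZFC$ imply that every uncountable countably tight compact
      space has a Lindel\"of subspace of cardinality~$\aleph_1$?
\end{description}
The survey adds, on the authority of Juh\'asz, that the answer was unknown even
for first-countable spaces.

Our main result, Theorem~\ref{main}, gives a negative answer:
it is consistent that there is an uncountable first-countable compact space in
which \emph{no} subspace of cardinality~$\aleph_1$ is Lindel\"of.
No large cardinals are used.

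To obtain the space we replace each point of the Cantor set by a Cantor set,
and repeat this along a tree of height~$\omega_1$.
To make a set~$S$ of cardinality~$\aleph_1$ non-Lindel\"of we force a closed set
that misses~$S$, but is such that every $G_\delta$-set around it meets~$S$.
There are two difficulties.
First, every branch of the tree must be cut off, to get first-countability,
yet only countably many branches through any countable subtree may end there,
or else there would be an uncountable second-countable subspace.
Second, $\aleph_2$~many closed sets have to be added over the same part of the
tree, and each of them restricts the choices that are open to the later ones.
We solve the first problem with a guessing principle, and the second with a
Kurepa tree and a preparatory forcing that gives each closed set its own
coordinate to work with.

Several ingredients come from earlier work.
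The spaces are iterated resolutions in the sense of Fedorchuk~\cite{Fed},
presented on a tree as in Koszmider's work on minimal extensions~\cite{Kosz}.
Hart and Kunen~\cite{HK} use $\diamondsuit$ to keep inverse limits of
length~$\omega_1$ first-countable, and our guessing principle is a simple form
of `square with built-in diamond', see~\cite{ASS}.
The plan of carrying a genericity property of uncountable families through a
ccc iteration follows the treatment of entangled sets by Avraham and
Shelah~\cite{AS}.

\subsection*{Status of the problem}

Together with~\cite{HJ} our result shows that the problem is undecidable, for
compact spaces in general as well as for first-countable ones.
In our model $\cee=\aleph_2$, which is the least possible value.
We do not know whether an example is compatible with Martin's Axiom, nor whether
larger gaps in the cardinalities of Lindel\"of subspaces are possible; these
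questions are stated at the end of the paper.

\section{Preliminaries}

\subsection{Spaces built on trees}

We let $C$ denote the Cantor set~$2^\omega$, and $D$ the countable dense set of
its eventually zero elements.
A \emph{node} is a function~$t$ from a countable ordinal, its
length~$\ell(t)$, into~$C$.
Thus $s\subseteq t$ means that $s$ is an initial segment of~$t$.
We write $s\perp t$ if $s$ and~$t$ are incomparable, $s\wedge t$ for their
longest common initial segment, and $u\cat c$ for the node obtained by
appending $c\in C$ to~$u$.

By a \emph{tree} we mean a set~$T$ of nodes that is closed under taking initial
segments, whose members take no values in~$D$, and that comes equipped with
continuous maps
$$
g_t:C^{\ell(t)}\setminus\{t\}\to C\qquad(t\in T).
$$
For $x\in C^T$ and $t\in T$ we put
$x_t=\langle x(t\restr\beta):\beta<\ell(t)\rangle$, and we define
$$
X(T)=\{x\in C^T: x(t)=g_t(x_t)\text{ whenever }t\in T\text{ and }x_t\neq t\}.
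$$
This is a closed subset of~$C^T$, hence compact and zero-dimensional; we
write~$X$ when $T$ is understood.
For $u\in T$ and $O\subseteq C$ we let
$$
X[u]=\{x\in X:x_u=u\}
\quad\text{and}\quad
X[u,O]=\{x\in X[u]:x(u)\in O\},
$$
and we abbreviate $X[u,\{c\}]$ by~$X[u,c]$.
The set $\Ch(x)=\{t\in T:x_t=t\}$ is a chain that is closed under initial
segments.
Each clopen subset of~$X$ depends on a finite set of coordinates, which we call
its \emph{support}.

Let $s$ be any node and let $t\in T$ be such that $s\not\subseteq t$.
By recursion on~$\ell(t)$ we define $s_t\in C^{\ell(t)}$ and $s\at t\in C$ by
$$
s_t=\bigl\langle s\at{t\restr\beta}:\beta<\ell(t)\bigr\rangle
\quad\text{and}\quad
s\at t=\begin{cases}
       s(\ell(t))&\text{if }t\subsetneq s,\\
       g_t(s_t)  &\text{if }t\perp s.
       \end{cases}
$$
If $s\perp t$ and $z=s\wedge t$ then $s_t$ agrees with~$t$ below~$\ell(z)$ and
has the value $c=s(\ell(z))$ at~$\ell(z)$.
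So $s_t\neq t$, and $s_t$ and~$s\at t$ depend on~$z$ and~$c$ only.

\begin{lemma}\label{basic}
Let $u\in T$, $c\in C$ and $x\in X$.
\begin{enumerate}
\item The set $X[u,c]$ is non-empty.
\item If $x\in X[u,c]$ and $t\in T$ does not extend $u\cat c$ then
      $x(t)=(u\cat c)\at t$.
      This value depends continuously on~$c$, as long as $t$~does not
      extend~$u\cat c$.
\item If $U$ is clopen and no member of its support extends~$u$ then $X[u]$ is
      contained in~$U$ or disjoint from~$U$.
\item No other point of~$X$ agrees with~$x$ on~$\Ch(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One can construct points of~$X$ by recursion on the length of the coordinates,
with a free choice of~$x(t)$ whenever $x_t=t$; this gives~(1).
Statements (2) and~(4) follow by induction on the length of the coordinate.
For~(3) let $t$ be in the support and apply~(2) to $u\wedge t$, which is a proper
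initial segment of~$u$.
\end{proof}

If $d\in D$ then, by~(2), the set $X[u,d]$ consists of one point.
We denote this point by $u\cat d$ too, and call it a \emph{probe} at~$u$.
More generally, an \emph{exit} of~$T$ is a node outside~$T$ all of whose proper
initial segments are in~$T$.

\begin{lemma}\label{exits}
If $T$ is non-empty and has no uncountable chains then $X$~is first-countable,
and $s\mapsto\langle s\at t:t\in T\rangle$ is a bijection from the set of exits
onto~$X$.
The point that corresponds to~$s$ is in~$X[u]$ iff $u\subsetneq s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(4) every point is a $G_\delta$-set, so that $X$, being
compact, is first-countable.
Given~$x$ define a node~$s$ by $s(\ell(t))=x(t)$ for $t\in\Ch(x)$.
The proper initial segments of~$s$ are the members of~$\Ch(x)$.
If $s$ were in~$T$ it would belong to~$\Ch(x)$, so $s$~is an exit, and
$x(t)=s\at t$ by induction on~$\ell(t)$.
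Conversely, an exit determines a point whose chain consists of its proper
initial segments.
\end{proof}

We identify the exits with the points that they determine.

\subsection{Generic resolutions}

For a node~$t$ let $\Goset_t$ be the countable poset of triples
$\langle W,n,h\rangle$, where $W$~is a clopen neighbourhood of~$t$
in~$C^{\ell(t)}$, $n\in\omega$, and $h:C^{\ell(t)}\setminus W\to 2^n$ is
continuous.
We declare $\langle W',n',h'\rangle$ to extend $\langle W,n,h\rangle$ if
$W'\subseteq W$, $n'\geq n$, and $h'(y)\restr n=h(y)$ for all $y\notin W$.
This poset adds a continuous map from $C^{\ell(t)}\setminus\{t\}$ to~$C$.
Here and below, clopen sets and continuous maps are identified with their codes
and are reinterpreted in larger models.

\begin{lemma}\label{steer}
Let $g$ be $\Goset_t$-generic over a model~$M$.
Let $Z\in M$ be a set of finite partial functions from
$C^{\ell(t)}\setminus\{t\}$ to the family of non-empty clopen subsets of~$C$,
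such that each neighbourhood of~$t$ contains the domain of a member of~$Z$.
Then there is $\varphi\in Z$ with $g(y)\in\varphi(y)$ for all
$y\in\dom\varphi$.
\end{lemma}

\begin{proof}
Given $\langle W,n,h\rangle$ take $\varphi\in Z$ with $\dom\varphi\subseteq W$.
Shrink~$W$ so that it misses~$\dom\varphi$.
As $h$ puts no constraints on~$W$ we can then increase~$n$ and extend~$h$ so as
to force $g(y)\in\varphi(y)$ for all $y\in\dom\varphi$.
\end{proof}

From now on we assume that each~$g_t$ is $\Goset_t$-generic over some model that
contains $t$ and $\langle g_{t\restr\beta}:\beta<\ell(t)\rangle$.

\begin{lemma}\label{probes}
If a clopen set~$U$ meets~$X[u]$ then there is a non-empty clopen set
$O\subseteq C$ such that $X[u,O]\subseteq U$.
In particular $U$ contains infinitely many probes at~$u$.
\end{lemma}

\begin{proof}
Let $P$ be the set of probes at~$u$.
We show, by induction on the length of $t\supseteq u$ in~$T$, that
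$\{t\}\times C$ lies in the closure of $\{\langle y_t,y(t)\rangle:y\in P\}$.
For $t=u$ this holds because $D$ is dense.
Let $t\supsetneq u$.
A basic neighbourhood of~$t$ involves only coordinates $\leq\beta$, for some
$\beta$ with $\ell(u)\leq\beta<\ell(t)$.
So the inductive assumption shows that $t$ is in the closure of
$\{y_t:y\in P\}$.
This set does not contain~$t$, as $t$~takes no values in~$D$, and it belongs to
the model over which $g_t$ is generic.
Now Lemma~\ref{steer} completes the induction.

By Lemma~\ref{basic}(4) and compactness the clopen sets with support
in~$\Ch(x)$ include a local base at~$x$.
It follows that $P$ is dense in~$X[u]$, so that $U$ contains some $u\cat d$.
No node of~$T$ extends $u\cat d$, hence Lemma~\ref{basic}(2) yields
$X[u,c]\subseteq U$ for all~$c$ close to~$d$.
\end{proof}

Thus $U$ meets~$X[u]$ iff $u\cat d\in U$ for some $d\in D$.
The latter statement does not change if we enlarge the tree or the model.
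By compactness the same is then true of the statement that $X[u]$ meets the
intersection of a given family of clopen sets.
We shall use this absoluteness without further comment.

\subsection{Neighbourhoods of nodes}

For a node~$u$ and a clopen set $B\subseteq C$ we put
$$
N(u,B)=\{s: s\text{ is a node},\ u\subsetneq s\text{ and }s(\ell(u))\in B\}.
$$
We call this set a \emph{neighbourhood} of each of its members, and $u$~its
\emph{stem}.
Neighbourhoods are closed under extension.
The neighbourhoods of a non-empty node~$w$ form a countable filter base, every
node that does not extend~$w$ lies outside one of them, and incomparable nodes
have disjoint neighbourhoods.

\begin{lemma}\label{nbhd}
Let $w\in T$ be non-empty.
\begin{enumerate}
\item For every open set $W\ni w$ in~$C^{\ell(w)}$ the node~$w$ has a
      neighbourhood~$N$ such that $s_w\in W$ whenever $s\in N$ and $s\perp w$.
\item If $O$ and~$U$ are clopen and $X[w,O]\subseteq U$ then $w$ has a
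      neighbourhood~$N$ such that $X[z,c]\subseteq U$ whenever $z\in T$,
      $z\cat c\in N$, $z\cat c\perp w$ and $(z\cat c)\at w\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $W$ is a product of clopen sets that restricts only
coordinates~$\leq\beta$, where $\beta<\ell(w)$.
Take $N(w\restr\beta,B)$, where $B$~is the $\beta$th factor.
For (2) note that the compact set $\{x_w:x\in X\setminus U,\ x(w)\in O\}$ does
not contain~$w$.
Apply~(1) to its complement and use Lemma~\ref{basic}(2).
\end{proof}

\section{The forcing extension}

In this section we construct the model and prove the main theorem.
The ground model~$V$ is the constructible universe.
Besides $\GCH$ we use a Kurepa tree, $\square_{\omega_1}$ and~$\diamondsuit$
(see~\cite{Devlin}), in the following form.
\begin{itemize}
\item There are distinct functions $\kappa_\eta:\omega_1\to2$, for
      $\eta<\omega_2$, such that each set
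      $K_\alpha=\{\kappa_\eta\restr\alpha:\eta<\omega_2\}$ with
      $\alpha<\omega_1$ is countable.
\item For limit $\xi<\omega_2$ there is a club $\Gamma_\xi\subseteq\xi$, of order
      type at most~$\omega_1$, such that $\Gamma_\zeta=\Gamma_\xi\cap\zeta$
      whenever $\zeta<\xi$ is a limit point of~$\Gamma_\xi$.
\item There are $Z_\alpha\subseteq\alpha\times\alpha$, for $\alpha<\omega_1$,
      such that for every $Z\subseteq\omega_1\times\omega_1$ the set
      $\{\alpha:Z_\alpha=Z\cap(\alpha\times\alpha)\}$ is stationary.
\end{itemize}

We define a finite support iteration
$\langle\Poset_\xi,\dot\Qoset_\xi:\xi<\omega_2\rangle$ of posets of cardinality
at most~$\aleph_1$.
That the iterands are ccc will be proved by induction along with the
construction, and so we may take $|\Poset_\xi|\leq\aleph_1$ for $\xi<\omega_2$.
We write $G_\xi$ for the generic filter on~$\Poset_\xi$ and $V_\xi$
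for~$V[G_\xi]$.
In~$V_\xi$ we shall have a tree~$T_\xi$.
These trees increase with~$\xi$, starting from the empty set, and we take unions
at limits.
In~$V_\xi$ the letter~$X$ stands for~$X(T_\xi)$.

There are four kinds of stages.
At a \emph{Cohen stage} we add a Cohen real; the other three kinds are described
in the next three subsections.

Recall that in a ccc extension every club in~$\omega_1$ contains a club from the
ground model.
Hence stationary sets remain stationary, and if conditions~$p_i$ are given for
all~$i$ in a stationary set then some condition forces that $p_i$~is in the
generic filter for stationarily many~$i$.

\subsection{Adding and banning nodes}

Once $\Poset_\gamma$ is defined we fix, in~$V$, a surjection
$h_\gamma:\omega_1\to\Poset_\gamma\times(\gamma+1)$.
Let $\xi$ be a limit of countable cofinality and let
$\langle\gamma_\beta:\beta<\alpha\rangle$ be the increasing enumeration
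of~$\Gamma_\xi$.
In~$V_\xi$ we form the set
$$
R_\xi=\{\gamma:\text{there are }\langle\beta,\nu\rangle\in Z_\alpha
       \text{ and }p\in G_\xi\text{ with }
       h_{\gamma_\beta}(\nu)=\langle p,\gamma\rangle\}.
$$

Every node~$t$ of the tree will have a \emph{rank}, $\rk t$, which is the stage
at which it is added.
A node is \emph{banned at}~$\xi$ if its proper initial segments are in~$T_\xi$,
the set of their ranks is~$R_\xi$, and $R_\xi$~is cofinal in~$\xi$.
Such a node is the union of its proper initial segments, so at most one node is
banned at~$\xi$.

At a \emph{node stage}~$\xi$ we take a node $t\in V_\xi$ that is an exit
of~$T_\xi$, takes no values in~$D$, and is not banned at any
ordinal~$\leq\xi$.
We put $T_{\xi+1}=T_\xi\cup\{t\}$ and $\rk t=\xi$, and we obtain~$g_t$ by forcing
with~$\Goset_t$.
At all other stages $T_{\xi+1}=T_\xi$.

\begin{lemma}\label{sparse}
If $A$ is a countable subset of the tree then there are only countably many
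banned nodes whose proper initial segments are all in~$A$.
\end{lemma}

\begin{proof}
Such a node is banned at a point of the closure of $\{\rk t:t\in A\}$, and this
closure is countable.
\end{proof}

\begin{lemma}\label{nochain}
If $\delta<\omega_2$, $\cf\delta=\omega_1$ and $\Poset_\delta$ is ccc then
in~$V_\delta$ there is no chain in~$T_\delta$ whose ranks are cofinal
in~$\delta$.
\end{lemma}

\begin{proof}
Suppose there is such a chain.
We may assume that it is closed under initial segments.
Ranks increase along it, so their set, $R$, has order type~$\omega_1$.
Let $\dot R$ be a name for~$R$, let $\langle\gamma_\beta:\beta<\omega_1\rangle$
enumerate~$\Gamma_\delta$, and let $Z\in V$ be the set of those
$\langle\beta,\nu\rangle$ for which $h_{\gamma_\beta}(\nu)$ is a pair
$\langle p,\gamma\rangle$ with $p\Vdash\gamma\in\dot R$.

In $V_\delta$ there is a club of limit ordinals~$\alpha$ such that
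$R\cap\gamma_\alpha$ is cofinal in~$\gamma_\alpha$, and such that for every
$\gamma\in R\cap\gamma_\alpha$ there are
$\langle\beta,\nu\rangle\in Z\cap(\alpha\times\alpha)$ and $p\in G_\delta$ with
$h_{\gamma_\beta}(\nu)=\langle p,\gamma\rangle$.
Take $\alpha$ in this club with $Z_\alpha=Z\cap(\alpha\times\alpha)$ and put
$\xi=\gamma_\alpha$.
Since $\Gamma_\xi=\Gamma_\delta\cap\xi$ we have $R_\xi=R\cap\xi$.
But then the first member of the chain of rank at least~$\xi$ is banned
at~$\xi$, so it could not have been added.
\end{proof}

\subsection{Frames}

At a \emph{frame stage}~$\xi$ we take, in~$V_\xi$, an uncountable subtree~$H$
of~$T_\xi$ that has countable intersection with each of the subtrees taken at
earlier frame stages.
These subtrees are called \emph{hosts}.
We write $H$ as the union of an increasing $\omega_1$-chain of countable
subtrees and let $\iota(u)$ be the index of the first one that contains~$u$.
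We abbreviate $K_{\iota(u)}$ by~$K_u$.
If $u\subseteq t$ in~$H$ and $\kappa\in K_t$ then we write $\kappa|u$ for
$\kappa\restr\iota(u)$, which is a member of~$K_u$.

Consider finite partial functions~$p$ that assign to triples
$\langle t,\kappa,n\rangle$, with $t\in H$, $\kappa\in K_t$ and $n\in\omega$,
clopen sets whose supports consist of initial segments of~$t$.
For $u\in H$ and $a:K_u\times\omega\to2$ we put
$$
p[u,a]=\bigcap\bigl\{p(t,\kappa,n)^{a(\kappa|u,\,n)}:
        \langle t,\kappa,n\rangle\in\dom p\text{ and }u\subseteq t\bigr\},
$$
where $U^1=U$, $U^0=X\setminus U$, and the empty intersection is~$X$.
The poset $\Foset(H)$ consists of those~$p$ for which
$$
X[u]\cap p[u,a]\neq\emptyset\quad\text{for all $u$ and $a$},
$$
ordered by extension.
We let $\Qoset_\xi=\Foset(H)$.

The following observation will be used several times.
Let $u\subseteq u'$ in~$H$ and assume that every node that occurs in~$\dom p$
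and extends~$u$ also extends~$u'$.
Then
\begin{equation}\label{lift}
p[u,a]=p[u',a'],\quad\text{where }a'(\kappa,n)=a(\kappa|u,n).
\end{equation}

\begin{lemma}\label{frame}
In $V_{\xi+1}$ there are continuous maps $f_{t,\kappa}:X\to C$, for $t\in H$ and
$\kappa\in K_t$, such that
\begin{enumerate}
\item $f_{t,\kappa}$ depends only on coordinates that are initial segments
      of~$t$, and
\item in $V_{\xi+1}$ and all later models, for every $u\in H$ and every
      $a:K_u\to C$ there is $x\in X[u]$ such that
      $f_{t,\kappa}(x)=a(\kappa|u)$ for all $t\supseteq u$ in~$H$ and all
      $\kappa\in K_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that any triple $\langle t,\kappa,n\rangle$ can be added to the domain
of a condition~$p$.
Let $R$ be the finite chain that consists of~$t$ and its meets with the nodes
that occur in~$\dom p$.
There are finitely many sets of the form $X[u]\cap p[u,a]$ with $u\in R$, and by
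Lemma~\ref{probes} each contains infinitely many probes at~$u$.
Distinct probes at members of~$R$ differ at some initial segment of~$t$.
So there is a clopen set~$U$, whose support consists of initial segments of~$t$,
such that both $U$ and its complement meet each of these sets.
By~\eqref{lift}, applied to the first member of~$R$ that extends~$u$, they then
meet $X[u]\cap p[u,a]$ for all $u\subseteq t$ and all~$a$.
Hence we may assign~$U$ to $\langle t,\kappa,n\rangle$.

Let $p^*$ be the union of the generic filter and put $f_{t,\kappa}(x)(n)=1$ iff
$x\in p^*(t,\kappa,n)$.
Then (1) is clear, and (2) follows by compactness.
\end{proof}

\subsection{Covers}

At a \emph{cover stage}~$\xi$ we take, in~$V_\xi$, a host~$H$ from an earlier
frame stage~$\beta$, an uncountable subset~$B$ of~$H$, and a point~$r_\xi$
of~$C$ that does not belong to~$V_{\beta+1}$.
We call~$H$ the host of~$\xi$.
For $t\in H$ we let $f^\xi_t=f_{t,\kappa}$, where
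$\kappa=\kappa_\xi\restr\iota(t)$.
For $u\in H$ we define the closed sets
\begin{align*}
Y_\xi(u)&=\{x\in X[u]:f^\xi_t(x)=r_\xi\text{ for all }t\supseteq u
                      \text{ in }H\},\\
E_\xi(u)&=\{x(u):x\in Y_\xi(u)\}.
\end{align*}
They are non-empty by Lemma~\ref{frame}.

\begin{lemma}\label{saturated}
For every $u\in H$ we have $Y_\xi(u)=X[u,E_\xi(u)]$.
\end{lemma}

\begin{proof}
Let $x\in Y_\xi(u)$ and $c=x(u)$.
The value $f^\xi_u(x)=r_\xi$ is computed from $u$ and~$c$ by a map that is coded
in~$V_{\beta+1}$, hence $c\notin V_{\beta+1}$.
So no node of~$H$ extends $u\cat c$, and by Lemma~\ref{basic}(2) all points
of~$X[u,c]$ agree on~$H$.
Therefore $X[u,c]\subseteq Y_\xi(u)$.
\end{proof}

The poset $\Uoset_\xi$ consists of the pairs $\langle b,U\rangle$ such that
\begin{itemize}
\item $b$ is a finite subset of~$B$,
\item $U$ is a clopen set with support in~$H$, and
\item $U\cap Y_\xi(u)=\emptyset$ whenever $u\subseteq v\in b$.
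\end{itemize}
A condition is stronger if both of its coordinates are larger.
Every pair $\langle\{v\},\emptyset\rangle$ with $v\in B$ is a condition.
So, once we know that $\Uoset_\xi$ is ccc, we can choose a condition that forces
the union of the first coordinates in the generic filter to be uncountable.
We let $\Qoset_\xi$ be the part of~$\Uoset_\xi$ below such a condition.

\subsection{Arrays}

We now formulate the property that is carried through the iteration.

Let $\xi<\omega_2$ and fix, in~$V$, a continuous increasing chain
$\langle\Lambda_i:i<\omega_1\rangle$ of countable sets with union~$\xi$.
In~$V_\xi$ we put $A_i=\{t\in T_\xi:\rk t\in\Lambda_i\}$.
A node of~$T_\xi$ is \emph{$i$-minimal} if it is not in~$A_i$ but all its proper
initial segments are.
For $w\in T_\xi$ we let
$$
F_i(w)=\bigcap\{E_\eta(w):\eta\in\Lambda_i
       \text{ is a cover stage whose host contains }w\},
$$
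where the empty intersection is~$C$.
We define $F_i^+(w)$ in the same way, with $\Lambda_i\cup\{\xi\}$ in place
of~$\Lambda_i$; this set too is defined in~$V_\xi$, and
$F_i^+(w)\subseteq F_i(w)$.
By Lemma~\ref{saturated} it is absolute whether a clopen subset of~$C$ meets
one of these sets.

The next lemma is the reason for the frames and the Kurepa tree.

\begin{lemma}\label{room}
For all $i$ in a club the set~$A_i$ is closed under initial segments and
$F_i^+(w)\neq\emptyset$ for all $w\in T_\xi\setminus A_i$.
\end{lemma}

\begin{proof}
For all $i$ in a club the set $A_i$ is closed under initial segments and the
cover stages in $\Lambda_i\cup\{\xi\}$ have the following properties:
their functions $\kappa_\eta\restr i$ are distinct, any two of their hosts are
equal or have their intersection inside~$A_i$, and on each of these hosts
$\iota\geq i$ outside~$A_i$.
Let $w\notin A_i$.
The stages~$\eta$ that contribute to~$F_i^+(w)$ all have the same host, and
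their functions $\kappa_\eta\restr\iota(w)$ are distinct.
So there is $a:K_w\to C$ that maps each $\kappa_\eta\restr\iota(w)$ to~$r_\eta$.
The point provided by Lemma~\ref{frame}(2) belongs to all the sets~$Y_\eta(w)$.
\end{proof}

Suppose that for each~$i$ in a stationary set we choose an object from a
countable set that is determined by finitely many members of~$A_i$.
By the Pressing Down Lemma the choice is constant on a stationary subset.
This applies, for example, to the choice of a neighbourhood of an $i$-minimal
node.
We refer to this step as \emph{pressing down}.

\begin{definition}
An \emph{array} consists of a stationary set $S\subseteq\omega_1$, a natural
number~$m$, and
\begin{itemize}
\item for each $i\in S$, distinct $i$-minimal nodes $w_i^k$, where $k<m$;
\item for each $k<m$, a clopen set $O^k\subseteq C$ that meets $F_i(w_i^k)$ for
      all $i\in S$;
\item for each $k<m$, a finite set $D^k\subseteq D$ and non-empty clopen subsets
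      $P^k_d$ and~$Q^k_d$ of~$C$ for $d\in D^k$.
\end{itemize}
We call $\langle w_i^k:i\in S\rangle$ the $k$th \emph{column}.
We demand that the lengths of its nodes are all limits or all successors, and
that $D^k=\emptyset$ in the latter case.

An ordered pair $\langle i,j\rangle$ of distinct members of~$S$ is \emph{good}
if the following clauses hold for all $k<m$, where $z^k=w_i^k\wedge w_j^k$.
\begin{itemize}
\item[$(a_k)$] $w_i^k\perp w_j^k$;
\item[$(b_k)$] $w_j^k\at{w_i^k}\in O^k$, and
               $(z^k\cat d)\at{w_i^k}\in P^k_d$ for all $d\in D^k$;
\item[$(c_k)$] $w_i^k\at{w_j^k}\in O^k$, and
               $(z^k\cat d)\at{w_j^k}\in Q^k_d$ for all $d\in D^k$.
\end{itemize}
We let $(*)_\xi$ be the statement that in~$V_\xi$ every array has a good pair.
\end{definition}

An array remains an array if we replace~$S$ by a stationary subset.
Since any two chains $\langle\Lambda_i:i<\omega_1\rangle$ agree on a club, it
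follows that $(*)_\xi$ does not depend on the chain.
It holds trivially if $\xi$~is countable.

\subsection{The main theorem}

We write $T=T_{\omega_2}$.
By $\GCH$ and the countable chain condition each object of hereditary
cardinality at most~$\aleph_1$ in~$V_{\omega_2}$ appears in some~$V_\xi$ with
$\xi<\omega_2$, and $\aleph_2$~many names suffice for all of them.
By the usual bookkeeping we arrange that Cohen stages occur cofinally often and
that the following hold in~$V_{\omega_2}$.
\begin{enumerate}
\item[(B1)] Every exit of~$T$ takes a value in~$D$ or is banned.
\item[(B2)] Every subtree of~$T$ of cardinality~$\aleph_1$ has uncountable
            intersection with some host.
\item[(B3)] For every host~$H$, from stage~$\beta$ say, every uncountable
            $B\subseteq H$ and every $r\in C\setminus V_{\beta+1}$ there is a
            cover stage that uses $H$, $B$ and~$r$.
\end{enumerate}
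For (B2), when a subtree comes up we make it a host, unless it has uncountable
intersection with an earlier host.

\begin{theorem}\label{main}
The poset $\Poset_{\omega_2}$ is ccc and forces that $\cee=\aleph_2$ and that
$X(T)$ is a separable, first-countable, zero-dimensional compact space of
cardinality~$\aleph_2$ that has no Lindel\"of subspace of
cardinality~$\aleph_1$.
\end{theorem}

The proof has three parts.
In the first two we show, by induction on $\xi<\omega_2$, that $\Poset_\xi$~is
ccc and $(*)_\xi$ holds.
In the third we examine the space.

\subsection*{Successor stages}

In the next proposition $\Qoset_\xi$ stands for all of~$\Uoset_\xi$ if $\xi$~is
a cover stage.

\begin{proposition}\label{amalgam}
Assume $(*)_\xi$.
In~$V_\xi$ let an array be given in which $O^k$ meets $F_i^+(w_i^k)$ for all $i$
and~$k$, and let $q_i\in\Qoset_\xi$ for $i\in S$.
Then there is a good pair $\langle i,j\rangle$ such that $q_i$ and~$q_j$ are
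compatible.
\end{proposition}

\begin{proof}
At Cohen stages and node stages the poset is countable, so that $q_i$ is
constant on a stationary set and $(*)_\xi$ applies directly.

At the other stages we let $R_i$ be the finite set of nodes that occur
in~$\dom q_i$ (at a frame stage), or the first coordinate of~$q_i$ (at a cover
stage).
We may assume that $S$ lies in the club of Lemma~\ref{room}.
Every member of $R_i\setminus A_i$ has a unique $i$-minimal initial segment; we
call these segments the \emph{bases} of~$q_i$.
Those bases that are not yet in the array we add to it in new columns, with
$O^k=C$ and $D^k=\emptyset$.
After shrinking~$S$ we again have an array as in the statement, and we may
assume that
\begin{itemize}
\item there is a fixed set $L$ of columns such that the bases of~$q_i$ are
      the~$w_i^k$ with $k\in L$,
\item $R_i\cap A_i$ does not depend on~$i$, and
\item $R_j\subseteq A_i$ whenever $j<i$.
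\end{itemize}
Below we shrink the sets~$O^k$ or enlarge the sets~$D^k$.
A good pair for the resulting array is good for the given one.

\smallskip
\emph{Cover stages.}
Write $q_i=\langle b_i,U_i\rangle$, let $k\in L$ and put $w=w_i^k$.
By Lemma~\ref{saturated} the set~$U_i$ misses $X[w,E_\xi(w)]$.
By compactness there is a clopen set $W^k\supseteq E_\xi(w)$ such that $U_i$
misses $X[w,W^k]$.
Let $N^k$ be the neighbourhood of~$w$ that Lemma~\ref{nbhd}(2) provides for
$W^k$ and $X\setminus U_i$.
By pressing down we make $W^k$ and~$N^k$ independent of~$i$.
Since $F_i^+(w)\subseteq E_\xi(w)\subseteq W^k$, the set $O^k\cap W^k$
meets~$F_i^+(w)$ and hence~$F_i(w)$.
So we may replace $O^k$ by $O^k\cap W^k$ and apply~$(*)_\xi$ to get a good
pair~$\langle i,j\rangle$.

We claim that $\langle b_i\cup b_j,U_i\cup U_j\rangle$ is a condition.
By symmetry it suffices to show that $U_i\cap Y_\xi(u)=\emptyset$ when
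$u\subseteq v\in b_j$.
This is clear if $u$ is an initial segment of a member of~$b_i$.
If it is not then $v\notin A_j$, so that $w_j^k\subseteq v$ for some $k\in L$.
Put $z=w_i^k\wedge w_j^k$ and $c=w_j^k(\ell(z))$.
As $z$~is an initial segment of a member of~$b_i$ we must have
$z\cat c\subseteq u$, and so $Y_\xi(u)\subseteq X[z,c]$.
Both $w_i^k$ and~$w_j^k$ are in~$N^k$, hence so is~$z\cat c$, and by~$(b_k)$ we
have $(z\cat c)\at{w_i^k}\in W^k$.
By the choice of~$N^k$ the set $X[z,c]$ misses~$U_i$.

\smallskip
\emph{Frame stages.}
By pressing down we may assume that the restriction of~$q_i$ to the triples with
their node in~$A_i$ does not depend on~$i$.
Then $q_i\cup q_j$ is a function for all $i$ and~$j$ in~$S$.

Let $i\in S$ and $k\in L$.
There are finitely many sets of the form $q_i[w_i^k,a]$, and each
meets~$X[w_i^k]$.
By Lemma~\ref{probes} there is a finite family~$\calO^k$ of non-empty clopen
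sets such that every $q_i[w_i^k,a]$ contains $X[w_i^k,O]$ for some
$O\in\calO^k$.
Take a neighbourhood~$N^k$ of~$w_i^k$, with stem~$u^k$, that is as in
Lemma~\ref{nbhd}(2) for all these inclusions.
We choose the~$N^k$ pairwise disjoint and disjoint from $R_i\cap A_i$, and if
$w_i^k$ has successor length we let $u^k$ be its immediate predecessor.

Let $R$ be the closure under meets of $(R_i\cap A_i)\cup\{u^k:k\in L\}$; this is
a finite subset of~$H\cap A_i$.
For $u\in R$ the set $q_i[u,a]$ depends only on the restriction of~$a$ to a
finite subset~$J_u$ of $K_u\times\omega$.
Using Lemma~\ref{probes} we choose $d(u,a)\in D$, depending only on $u$ and
$a\restr J_u$, such that $u\cat d(u,a)\in q_i[u,a]$.
By pressing down we make the $\calO^k$, the~$N^k$, the set~$R$, the~$J_u$ and
the function~$d$ independent of~$i$.

For each $k\in L$ whose column has limit lengths, and each pair
$\langle O,O'\rangle$ of members of~$\calO^k$, we add a new element~$e$ of~$D$
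to~$D^k$, with $P^k_e=O$ and $Q^k_e=O'$.
Let $\langle i,j\rangle$ be a good pair.
To see that $q_i\cup q_j$ is a condition we take $u\in H$ and
$a:K_u\times\omega\to2$ and find a point in
$X[u]\cap q_i[u,a]\cap q_j[u,a]$.
We may assume that $u$ has extensions in~$R_i$ and in~$R_j$, for otherwise one of
the last two sets is~$X$.

Assume first that $u$ is in none of the~$N^k$.
If $t\in R_i\cup R_j$ extends~$u$ then $t\in R$, or else $t$~is in some~$N^k$
and $u\subseteq u^k\subseteq t$.
So $t$ extends the meet~$u'$ of all members of~$R$ that extend~$u$.
We have $u'\in R$, and by~\eqref{lift} the probe $u'\cat d(u',a')$ is as
required.

Next assume that $u\in N^k$.
The members of~$R_i$ that extend~$u$ are in~$N^k$, so they extend~$w_i^k$, and
likewise for~$j$.
Thus $u$ is comparable with both $w_i^k$ and~$w_j^k$.
These nodes are incomparable, so that $u\subseteq z$, where
$z=w_i^k\wedge w_j^k$.
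In particular $z\in N^k$, which shows that the column has limit lengths.
By~\eqref{lift} there are $O$ and~$O'$ in~$\calO^k$ such that
$$
X[w_i^k,O]\subseteq q_i[u,a]
\quad\text{and}\quad
X[w_j^k,O']\subseteq q_j[u,a],
$$
and these are among the inclusions for which $N^k$ was chosen.
Let $e$ be the element of~$D^k$ that was added for $\langle O,O'\rangle$.
Then $z\cat e\in N^k$, and $(b_k)$ and~$(c_k)$ show that the probe $z\cat e$
belongs to $q_i[u,a]\cap q_j[u,a]$.
It is in~$X[u]$ because $u\subseteq z$.
\end{proof}

\begin{corollary}\label{successor}
If\/ $\Poset_\xi$ is ccc and $(*)_\xi$ holds then $\Poset_{\xi+1}$~is ccc and
$(*)_{\xi+1}$ holds.
\end{corollary}

\begin{proof}
The case $m=0$ of Proposition~\ref{amalgam} shows that $\Qoset_\xi$ is ccc.

For $\xi+1$ we use the chain $\langle\Lambda_i\cup\{\xi\}:i<\omega_1\rangle$.
This gives the same $i$-minimal nodes as before, and it replaces $F_i$
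by~$F_i^+$.
Work in~$V_\xi$ and suppose that $q\in\Qoset_\xi$ forces that some array, with
index set~$\dot S$, has no good pair.
We may assume that $q$ decides~$m$, the clopen sets, the sets~$D^k$, and which
columns have limit lengths.
Let $S$ be the set of those~$i$ for which some $q_i\leq q$ forces $i\in\dot S$
and decides the nodes~$w_i^k$.
Then $S$ is stationary and these data form an array as in
Proposition~\ref{amalgam}.
If $\langle i,j\rangle$ is good and $q_i$ and~$q_j$ are compatible then a common
extension forces that the original array has a good pair, a contradiction.
\end{proof}

\subsection*{Limit stages}

Let $\delta<\omega_2$ be a limit and assume that, for all $\eta<\delta$, the
poset~$\Poset_\eta$ is ccc and $(*)_\eta$ holds.
Then $\Poset_\delta$ is ccc.
We fix a chain $\langle\Lambda_i:i<\omega_1\rangle$ for~$\delta$.
If $\cf\delta=\omega_1$ then we put $\delta_i=\sup\Lambda_i$; these ordinals form
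a continuous sequence that is cofinal in~$\delta$.

\begin{lemma}\label{bounded}
In $V_\delta$, if the ranks of the nodes in an array are bounded below~$\delta$
then the array has a good pair.
\end{lemma}

\begin{proof}
Suppose $p$ forces that there is a counterexample, with index set~$\dot S$.
We may assume that $p$ decides a bound $\eta<\delta$ for the ranks, and all data
other than $\dot S$ and the nodes.
Let $S$ be the stationary set of those~$i$ for which some $p_i\leq p$ forces
$i\in\dot S$ and decides the ranks of the~$w_i^k$.

By increasing~$\eta$ and shrinking~$S$ we can make the supports of the~$p_i$
pairwise disjoint above~$\eta$.
Indeed, if $\cf\delta=\omega$ then stationarily many supports have a common
bound below~$\delta$.
If $\cf\delta=\omega_1$ then we press down on the part of the support of~$p_i$
below~$\delta_i$, and use that for $i$ in a club the supports of the~$p_j$ with
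$j<i$ are contained in~$\delta_i$.

Take a generic filter~$G_\eta$ for which
$S'=\{i\in S:p_i\restr\eta\in G_\eta\}$ is stationary.
For $i\in S'$ the filter~$G_\eta$ extends to a generic filter on~$\Poset_\delta$
that contains~$p_i$.
So, by absoluteness, the nodes with the ranks chosen by the~$p_i$ form an array
in~$V_\eta$, with index set~$S'$ and with respect to the chain
$\langle\Lambda_i\cap\eta:i<\omega_1\rangle$.
By~$(*)_\eta$ there is a good pair~$\langle i,j\rangle$.
Take a condition in~$G_\eta$ that forces this and extends $p_i\restr\eta$ and
$p_j\restr\eta$, and append to it the parts of $p_i$ and~$p_j$ above~$\eta$.
The result extends~$p$ and forces that the original array has a good pair.
\end{proof}

If $\cf\delta=\omega$ then in every array the ranks are bounded on a stationary
set, and $(*)_\delta$ follows.
It remains to treat the case $\cf\delta=\omega_1$.
We fix an array in~$V_\delta$.

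By a \emph{requirement} we mean a conjunction~$\Phi$ of some of the clauses
$(a_k)$, $(b_k)$ and~$(c_k)$ that includes~$(a_k)$ whenever it includes $(b_k)$
or~$(c_k)$.
We call~$\Phi$ \emph{persistent} if every stationary subset of~$S$ contains
distinct $i$ and~$j$ that satisfy $\Phi(i,j)$.

\begin{lemma}\label{rectangle}
If\/ $\Phi$ is persistent and $S'\subseteq S$ is stationary then $S'$ has
stationary subsets $I$ and~$J$ such that $\Phi(i,j)$ holds for all distinct
$i\in I$ and $j\in J$.
\end{lemma}

\begin{proof}
A \emph{pattern}~$\pi$ specifies, for each~$k$ such that $(a_k)$ is in~$\Phi$, a
node $z^k\in T_\delta$ and disjoint clopen subsets $B_0^k$ and~$B_1^k$ of~$C$.
Let $I_\pi$ be the set of those $i\in S'$ such that, for all these~$k$,
\begin{itemize}
\item $w_i^k\in N(z^k,B_0^k)$, and
\item if $(b_k)$ is in~$\Phi$ then $(z^k\cat c)\at{w_i^k}\in O^k$ for all
      $c\in B_1^k$, and $(z^k\cat d)\at{w_i^k}\in P^k_d$ for all $d\in D^k$.
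\end{itemize}
Define $J_\pi$ likewise, with $B_0^k$ and~$B_1^k$ interchanged, and with $(c_k)$
and~$Q^k_d$ in place of $(b_k)$ and~$P^k_d$.
Then $\Phi(i,j)$ holds for all distinct $i\in I_\pi$ and $j\in J_\pi$.

Conversely, let $\Phi(i,j)$ hold.
By the continuity in Lemma~\ref{basic}(2) there is a pattern~$\pi$ with
$z^k=w_i^k\wedge w_j^k$ such that $i\in I_\pi$ and $j\in J_\pi$.
The nodes of this pattern belong to $A_i\cap A_j$.

Let $S''$ be the set of those $i\in S'$ that belong to a non-stationary set
$I_\pi$ or~$J_\pi$, for some pattern~$\pi$ with its nodes in~$A_i$.
Pressing down shows that $S''$ is non-stationary.
Take a pair in $S'\setminus S''$ that satisfies~$\Phi$.
For its pattern both $I_\pi$ and~$J_\pi$ are stationary.
\end{proof}

\begin{proposition}\label{limit}
If $\cf\delta=\omega_1$ then $(*)_\delta$ holds.
\end{proposition}

\begin{proof}
By pressing down and shrinking~$S$ we may assume that for each~$k$ either the
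ranks of the~$w_i^k$ are bounded below~$\delta$, or $\rk w_i^k\geq\delta_i$ for
all $i\in S$.
After more shrinking and renumbering we may also assume that $\rk w_i^k$
increases with~$k$, that the bounded columns come first, and that the nodes in
each column are distinct.
By Lemma~\ref{bounded} the conjunction of all clauses for the bounded columns is
persistent.
We add the other clauses one by one.
So let $n$ be an unbounded column, assume that the conjunction of all clauses
for the columns $k<n$ is persistent, and let $S'\subseteq S$ be stationary.

\smallskip
\emph{Adding $(a_n)$.}
Take $I$ and~$J$ as in Lemma~\ref{rectangle} and suppose that $w_i^n$
and~$w_j^n$ are comparable for all $i\in I$ and $j\in J$.
Given $j$ and~$j'$ in~$J$ we can choose $i\in I$ such that $w_i^n$ is an initial
segment of neither $w_j^n$ nor~$w_{j'}^n$, and then $w_i^n$ extends both.
So $\{w_j^n:j\in J\}$ is a chain, contrary to Lemma~\ref{nochain}.

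\smallskip
\emph{Adding $(b_n)$.}
Let $\Phi$ be a persistent requirement that consists of~$(a_n)$, the clauses for
the columns $k<n$, and possibly~$(c_n)$.
For $i\in S'$ put $J_i=\{j\in S'\cap i:\Phi(i,j)\}$.

For all $i\in S'$ outside a non-stationary set, every neighbourhood of~$w_i^n$
contains some~$w_j^n$ with $j\in J_i$.
For otherwise we could press down and find a stationary set on which one and the
same neighbourhood witnesses failure.
By Lemma~\ref{rectangle} that set contains $j<i$ with $\Phi(i,j)$, which is
absurd.

Fix names for $S'$ and for the array.
For each~$j$, whether $j\in S'$ and, if so, the ranks of the~$w_j^k$ are decided
by a countable antichain, and this antichain lies in some~$\Poset_\gamma$ with
$\gamma<\delta$.
So for all~$i$ in a club the function
$\langle\rk w_j^k:j\in S'\cap i,\ k\leq n\rangle$ belongs to~$V_{\delta_i}$ and
takes its values below~$\delta_i$.

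Take $i\in S'$ with both properties, and put $w=w_i^n$ and $\rho=\rk w$.
Recall that $\rho\geq\delta_i$ and that $g_w$ is generic over~$V_\rho$.
For $j\in S'\cap i$ the statement $\Phi(i,j)$ involves only nodes that are
in~$V_\rho$ and maps~$g_t$ with $\rk t<\rho$.
Hence $J_i\in V_\rho$.
For $j\in J_i$ put $z=w\wedge w_j^n$ and define a finite function~$\varphi_j$ by
$$
\varphi_j\bigl((w_j^n)_w\bigr)=O^n
\quad\text{and}\quad
\varphi_j\bigl((z\cat d)_w\bigr)=P^n_d\quad(d\in D^n).
$$
The arguments differ from each other, and from~$w$, at the
coordinate~$\ell(z)$.
The set $\{\varphi_j:j\in J_i\}$ belongs to~$V_\rho$.

Let $W$ be a neighbourhood of~$w$ in~$C^{\ell(w)}$ and let $N$ be as in
Lemma~\ref{nbhd}(1).
There is $j\in J_i$ with $w_j^n\in N$.
If $D^n\neq\emptyset$ then $w$ has limit length, so that it has a neighbourhood
whose stem is in~$N$.
We then take $w_j^n$ in that smaller neighbourhood, which puts~$z$, and hence
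every $z\cat d$, in~$N$.
In both cases $\dom\varphi_j\subseteq W$.
Now Lemma~\ref{steer} provides $j\in J_i$ such that $\langle i,j\rangle$
satisfies~$(b_n)$ as well.

\smallskip
\emph{Adding $(c_n)$.}
This is the same argument with the two members of the pair, and the sets $P^n_d$
and~$Q^n_d$, interchanged.

\smallskip
In the end the conjunction of all clauses is persistent, so there is a good
pair.
\end{proof}

This completes the induction.
In particular $\Poset_{\omega_2}$ is ccc, and it forces $\cee=\aleph_2$.

\subsection*{Proof that the space is as required}

We work in~$V_{\omega_2}$ and let $X=X(T)$.

\begin{lemma}
The space $X$ is separable and first-countable, and it has
cardinality~$\aleph_2$.
\end{lemma}

\begin{proof}
Suppose $T$ has an uncountable chain.
Then some~$V_\xi$ contains a chain $\langle t_i:i<\omega_1\rangle$ in~$T_\xi$
with $\ell(t_i)=i$.
For all~$i$ in a club of limit ordinals the node~$t_i$ is $i$-minimal and, by
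Lemma~\ref{room}, the set $F_i(t_i)$ is non-empty.
So we have an array with one column, with $O^0=C$ and $D^0=\emptyset$.
It has no good pair, which contradicts~$(*)_\xi$.

By Lemma~\ref{exits} the space is first-countable and has at most~$\cee$ points.
The sets $X[\emptyset,c]$ show that it has at least~$\cee$ points, and by
Lemma~\ref{probes} the probes at the empty node form a dense set.
\end{proof}

\begin{proposition}
No subspace of~$X$ of cardinality~$\aleph_1$ is Lindel\"of.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a set of $\aleph_1$ many exits and let $T_\Sigma$ be the tree of
their proper initial segments.
By~(B1) every exit is a probe or a banned node.
So Lemma~\ref{sparse} implies that $T_\Sigma$ is uncountable.
By~(B2) there is a host~$H$, from stage~$\beta$ say, such that
$B=H\cap T_\Sigma$ is uncountable.
Take $\zeta$ with $\beta<\zeta<\omega_2$ and $\Sigma\in V_\zeta$, and take
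$r\in C\setminus V_\zeta$.
By~(B3) there is a cover stage~$\xi$ that uses $H$, $B$ and~$r$; note that
$\xi>\zeta$.
Let $B^*$ be the union of the first coordinates, and $\calU$ the family of the
second coordinates, of the conditions in the generic filter on~$\Qoset_\xi$.
The set~$B^*$ is uncountable.

The family $\calU$ covers~$\Sigma$.
To see this let $s\in\Sigma$ and let $\langle b,U\rangle$ be a condition.
For $v\in b$ the value $f^\xi_v(s)$ can be computed in~$V_\zeta$, so it differs
from~$r$.
Choose a clopen set $O_v\subseteq C$ that contains $f^\xi_v(s)$ but not~$r$, and
let $U'=\bigcap_{v\in b}(f^\xi_v)^{-1}[O_v]$.
If $u\subseteq v\in b$ then $f^\xi_v$ is constant on~$Y_\xi(u)$ with value~$r$,
so that $U'$ misses~$Y_\xi(u)$.
Hence $\langle b,U\cup U'\rangle$ is a condition, and $s\in U'$.
As $s\in V_\xi$, genericity implies that $s\in\bigcup\calU$.

Let $\calU'$ be a countable subfamily of~$\calU$.
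Only countably many nodes are initial segments of members of the supports of the
sets in~$\calU'$; take $v\in B^*$ that is not among them.
Each $U\in\calU'$ misses the non-empty subset $Y_\xi(v)$ of~$X[v]$, because
$v$ and~$U$ occur in compatible conditions.
By Lemma~\ref{basic}(3) it then misses all of~$X[v]$.
But $v\in T_\Sigma$, so $X[v]$ contains a point of~$\Sigma$.
Thus $\calU'$ does not cover~$\Sigma$.
\end{proof}

This finishes the proof of Theorem~\ref{main}.

\section{Consequences and questions}

\subsection*{The problem of Hajnal and Juh\'asz}

Combining Theorem~\ref{main} with the result of~\cite{HJ} we obtain the
following.

\begin{corollary}
If\/ $\ZFC$ is consistent then it does not decide whether every uncountable
compact space has a Lindel\"of subspace of cardinality~$\aleph_1$.
The same is true for countably tight compact spaces and for first-countable
compact spaces.
\end{corollary}

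Our space has no uncountable hereditarily Lindel\"of subspace.
In particular it contains no uncountable subspace of the real line, of the
Sorgenfrey line, or of a Suslin line.

\subsection*{L-reflection}

Dow and Hart~\cite{DH} call a space \emph{weakly L-reflecting} if each of its
subsets of cardinality~$\aleph_1$ can be enlarged to a Lindel\"of subspace of
that cardinality.
They observe that a construction of Koszmider from~\cite{Kosz} yields, in a ccc
extension of a model of~$\CH$, a first-countable compact space that has a subset
for which this is impossible.
So the property~K assumption in their main theorem cannot be weakened to the
countable chain condition.
Theorem~\ref{main} shows that in such an extension the enlargement can be
impossible for every uncountable subset of a first-countable compact space.

\subsection*{The need for a tall tree}

The resolution could not have been stopped at a countable level.
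This follows from a simple restriction on all examples.

\begin{proposition}
Let $X$ be a compact space without Lindel\"of subspaces of
cardinality~$\aleph_1$, and let $f$ be a continuous map from~$X$ onto a
metrizable space.
Then all but countably many fibres of~$f$ have cardinality at least~$\aleph_2$.
\end{proposition}

\begin{proof}
Otherwise take $\aleph_1$ many fibres of cardinality at most~$\aleph_1$.
Their union has cardinality~$\aleph_1$ and it is Lindel\"of, being a perfect
preimage of a separable metrizable space.
\end{proof}

\subsection*{Open questions}

Our iteration uses only very special ccc posets, and an arbitrary ccc poset need
not preserve~$(*)_\xi$.

\begin{question}
Does Martin's Axiom imply that every uncountable compact space has a Lindel\"of
subspace of cardinality~$\aleph_1$?
\end{question}

The proof of Lemma~\ref{nochain} depends on all proper initial segments of the
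iteration having cardinality at most~$\aleph_1$.
This ties our model to $\cee=\aleph_2$.

\begin{question}
Is it consistent that there is an uncountable compact space that has no
Lindel\"of subspaces of cardinality $\aleph_1$ or~$\aleph_2$?
\end{question}

\end{document}
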